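\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{atheorem}[subsection]{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ocX}{\overline{\mathcal{X}}}
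\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{{\widetilde{K}}}
\newcommand{\Fl}{\mathscr{F}\!\ell}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of vanishing at unipotent level]{A short proof of the vanishing theorem for Shimura varieties at unipotent level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caraiani, Gulotta and Johansson proved that a Shimura variety of Hodge type whose group splits at $p$ has no compactly supported cohomology with $p$-power torsion coefficients above the middle degree, once the level at $p$ is unipotent. We give a short proof of their theorem in its full generality. We fix a finite cover of the flag variety, conjugate the level until it is small with respect to this cover, and apply a \v{C}ech spectral sequence. The argument needs neither diamonds nor the primitive comparison theorem.
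\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of Caraiani--Gulotta--Johansson \cite{CGJ}. That theorem extends earlier results of Scholze \cite[Corollary 4.2.2]{torsion} and of \cite{arizona}, and the introduction to the latter paper explains its arithmetic motivation.

\medskip

Let $p$ be a prime and let $G/\Q$ be the group of a Shimura datum of Hodge type. Suppose that $G_{\Qp}$ is split, and let $U$ be the unipotent radical of a Borel subgroup of $G_{\Qp}$. For a compact open $K\sub G(\Qp)$, we denote by $X_K$ the Shimura variety of level $K^pK$. Here $K^p\sub G(\A_f^p)$ is fixed and satisfies the same smallness condition as in \cite{CGJ}; see \S\ref{setup}.

\begin{atheorem}[{\cite[Theorem 1.1]{CGJ}}]\label{main}
Put $d=\dim X_K$. For every compact subgroup $H\sub U(\Qp)$, every $r\geq 1$ and every $i>d$,
\[
\varinjlim_{K\supseteq H} H^i_c(X_K(\CC),\Z/p^r)=0 .
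\]
\end{atheorem}

In \cite{CGJ} the group $H$ is a closed subgroup of $U(\Zp)$, for a split model of $G$ over $\Zp$. We will not need such a model.

To our knowledge, the proof in \cite{CGJ} is the only one in the literature. It follows the strategy of \cite{arizona}. One forms the compactified Shimura variety of level $H$ as a diamond, passes to $\cO^+/p$-coefficients by the primitive comparison theorem, and pushes forward along the Hodge--Tate period map to the quotient of the flag variety by $H$. The stalks of the direct image are then bounded on each Schubert cell. This last step is delicate because $H$ is fixed at the start and need not preserve small affinoids in the flag variety. It is handled by constructing invariant rational neighborhoods in \cite{arizona}, and by a study of quotients of v-sheaves in \cite{CGJ}.

\medskip

Our proof rests on three observations.
\begin{enumerate}
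\item \emph{The group $H$ can be chosen last.} The theorem depends only on the $G(\Qp)$-conjugacy class of $H$, and $H$ has arbitrarily small conjugates inside $U(\Qp)$. So any finite amount of geometric data may be assumed to be $H$-invariant.
\item \emph{A finite amount of data is enough.} The flag variety has a cover with one affinoid for each Schubert cell, in which different cells of equal dimension get disjoint affinoids. A nonempty intersection of $a+1$ members therefore involves a cell of dimension at least $a$. Over this intersection, the Shimura variety becomes affinoid perfectoid on passing to a subgroup of $H$ of codimension at most $d-a$. The \v{C}ech degree $a$ and this codimension add up to at most $d$.
\item \emph{A bounded error is harmless.} We work with $\Fp$-coefficients throughout. Artin--Schreier theory and the boundary then cost one degree each, which gives vanishing above $d+2$. On the $m$-th power of the Shimura variety the same argument gives $md+2$, and the K\"unneth formula removes the error.
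\end{enumerate}

We use two inputs on the $p$-adic geometry of Shimura varieties, both of which are also inputs to \cite{CGJ}. They are Scholze's results on the Siegel tower (Theorem \ref{siegel}) and the description of the target of the period map by Caraiani--Scholze (Theorem \ref{target}). No result of \cite{CGJ} or \cite{arizona} is used.

Several of the ideas are borrowed. The balance between the dimension of a Schubert cell and the codimension of a perfectoid level was discovered in \cite{arizona}, which builds on \cite{ludwig}. The root count in Lemma \ref{cells} and the d\'evissage in Lemma \ref{level}(2) are versions of arguments in \cite{CGJ}. Contracting the big cell into the anticanonical locus, as in Proposition \ref{loci}, is Scholze's method and appears in all of these papers. Tubes around Schubert cells, and the dynamics of the torus on them, are basic tools in \cite{BP}. Removing a bounded error by taking powers is a classical device; see \cite[\S 7]{weil}. What is new here is the reduction to a finite cover through (1) and (2), and the use of (3) in place of the comparison theorem. We also mention that Scholze's theorem for $H=1$ has been extended to other Shimura varieties \cite{HJ,He}, and that its analogue for the toric tower over projective space has proofs without perfectoid spaces \cite{esnault,bhatt}.

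\medskip

The paper is organized as follows. Section \ref{sec: prelim} contains two general lemmas. In section \ref{sec: shimura} we construct the cover and show that its members give perfectoid towers, and in section \ref{sec: vanishing} we prove Theorem \ref{main}. We do not revisit the application to ordinary completed homology in \cite[\S 5]{CGJ}, which uses the vanishing theorem only through its statement.

\section{Preliminaries on towers}\label{sec: prelim}

Put $C=\CC_p$. Rigid spaces over $C$ are regarded as adic spaces, and their cohomology is \'etale cohomology. We use three standard facts from \cite[\S 2.3, \S 2.6, Theorem 3.7.2]{huber}. Cohomology of qcqs spaces commutes with filtered colimits of sheaves; pushforward along a finite map is exact and commutes with base change; and the cohomology of a torsion sheaf on a proper variety is unchanged by analytification. We also use the compactness of the constructible topology, mostly in the following form.
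\begin{itemize}
\item[$(*)$] In a spectral space, if an open set contains the intersection of a decreasing sequence of quasicompact opens, then it contains one of them.
\end{itemize}

\subsection{Perfectoid towers}

Let $Y_1\leftarrow Y_2\leftarrow\cdots$ be a tower of affinoid rigid spaces $Y_n=\Spa(R_n,R_n^\circ)$ over $C$. Let $R^+$ be the $p$-adic completion of $\varinjlim R_n^\circ$ and put $R=R^+[1/p]$. Then $(R,R^+)$ is the colimit of the $(R_n,R_n^\circ)$ among complete uniform Huber pairs.

\begin{defn}
The tower $(Y_n)_n$ is \emph{perfectoid} if $R$ is a perfectoid $C$-algebra (possibly zero). We then call $Y=\Spa(R,R^+)$ its limit.
\end{defn}

In this case $|Y|=\varprojlim|Y_n|$, and $\varinjlim R_n$ has dense image in $\cO(Y)$. Conversely, if an affinoid perfectoid space $Y$ over the tower has these two properties, then the tower is perfectoid with limit $Y$, because $\varinjlim R_n^\circ$ is the preimage of $\cO^+(Y)$ by compactness. By density, every rational subset of $Y$ is the preimage of a rational subset of $Y_n$ for all large $n$.

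\begin{lem}\label{towers}
Let $(Y_n)_n$ be a perfectoid tower.
\begin{enumerate}
\item The following towers are perfectoid: the pullback of $(Y_n)_n$ to a rational subset or a finite \'etale cover of $Y_1$; its termwise product with another perfectoid tower; and any subtower of Zariski closed subspaces $Z_n\sub Y_n$.
\item Let $(Z_n)_n$ be such a subtower, with $Z_n$ the preimage of $Z_1$, and write $j$ for the inclusions $Y_n\setminus Z_n\to Y_n$. Then $\varinjlim_n H^i(Y_n,j_!\Fp)=0$ for $i>2$.
\end{enumerate}
\end{lem}

\begin{proof}
On rings, each construction in (1) is given by a universal property, and so it commutes with the formation of $(R,R^+)$. Rational subsets, finite \'etale covers and products of affinoid perfectoid spaces are affinoid perfectoid \cite[Theorems 6.3 and 7.9, Proposition 6.18]{perfectoid}. For $(Z_n)_n$ we obtain the universal complete uniform pair over $(R,R^+)$ in which a certain ideal $I\sub R$ vanishes. This is the completed filtered colimit of the rational localizations $\{|f_1|,\dots,|f_k|\leq 1\}$ with $f_1,\dots,f_k\in I$, so it is perfectoid too (see \cite[Lemma 2.2.2]{torsion}).

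For (2), let $Y^\flat$ be the tilt of the limit. By \cite[Corollary 7.18, Theorem 7.12]{perfectoid},
\[
\varinjlim_n H^i(Y_n,\Fp)=H^i(Y,\Fp)=H^i(Y^\flat,\Fp).
\]
Since $H^i(Y^\flat,\cO)=0$ for $i>0$ \cite[Proposition 7.13]{perfectoid}, the Artin--Schreier sequence shows that this group is zero for $i>1$. By (1), the same is true for $(Z_n)_n$. Now use the exact sequences $H^{i-1}(Z_n,\Fp)\to H^i(Y_n,j_!\Fp)\to H^i(Y_n,\Fp)$.
\end{proof}

\subsection{Change of level}

Let $\Gamma$ be a pro-$p$ group, and let $(\sH^i)_{i\geq 0}$ be a cohomological $\delta$-functor on discrete $\Fp[\Gamma]$-modules which commutes with filtered colimits. For a closed subgroup $\Delta\sub\Gamma$, smooth induction $\Ind_\Delta^\Gamma$ is exact and commutes with filtered colimits. Put
\[
I_\Delta=\Ind_\Delta^\Gamma\Fp,\qquad c(\Delta)=\sup\{i\mid \sH^i(I_\Delta)\neq 0\}.
\]
Thus $I_\Delta$ is the module of locally constant $\Fp$-valued functions on $\Gamma/\Delta$. If $\Delta$ is the intersection of a cofiltered family of open subgroups $\Gamma'$, then $I_\Delta=\varinjlim I_{\Gamma'}$.

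\begin{lem}\label{level}
Let $\Delta'\sub\Delta$ be closed subgroups of $\Gamma$.
\begin{enumerate}
\item We have $c(\Delta')\leq c(\Delta)$.
\item Suppose that $\Delta$ is a compact subgroup of $N(\Qp)$ and that $\Delta'=\Delta\cap N'(\Qp)$, where $N'\sub N$ are unipotent algebraic groups over $\Qp$. Then $c(\Delta)\leq c(\Delta')+\codim_N N'$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\Delta$ is pro-$p$, the module $\Ind_{\Delta'}^\Delta\Fp$ is a filtered union of finite successive extensions of the trivial module. Hence $I_{\Delta'}$ is a filtered union of finite successive extensions of $I_\Delta$, which proves (1).

A proper subalgebra of a nilpotent Lie algebra is properly contained in its normalizer. So $N'$ is joined to $N$ by a chain of subgroups, each normal in the next with quotient $\mathbb{G}_a$, and in (2) we may assume that the chain has one step. Then $\Delta/\Delta'$ is a compact subgroup of $\Qp$, so it is trivial or isomorphic to $\Zp$. Only the second case needs an argument. On locally constant functions $f\colon\Zp\to\Fp$, the operator $f(x)\mapsto f(x+1)-f(x)$ has kernel $\Fp$. It is surjective, because the partial sums of a function of period $p^k$ have period $p^{k+1}$. Inducing from $\Delta$ to $\Gamma$ gives an exact sequence $0\to I_\Delta\to I_{\Delta'}\to I_{\Delta'}\to 0$, whence $c(\Delta)\leq c(\Delta')+1$.
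\end{proof}

\section{Shimura varieties}\label{sec: shimura}

This section provides the geometric data for the proof. The group $H$ plays no role in it.

\subsection{Setup}\label{setup}

Fix an embedding of our Shimura datum into a Siegel datum, with group $\tG=\GSp_{2g}$. The smallness condition on $K^p$ is that it lies in the principal congruence subgroup of $\tG(\widehat{\Z}^p)$ of some level $\geq 3$ prime to $p$. Doubling the symplectic space if necessary, we assume that $g\geq 2$. We fix an isomorphism $\CC\cong C$, regard all varieties as varieties over $C$, and use calligraphic letters for their analytifications.

Put $\tK_0=\tG(\Zp)$ and $K_0=\tK_0\cap G(\Qp)$. By \cite[Proposition 1.15]{deligne} (see also \cite[Lemma 2.1.2]{kisin}), there is a tame level $\tK^p\supseteq K^p$ such that $X_{K_0}$ is a closed subvariety of the Siegel variety of level $\tK^p\tK_0$. We may take $\tK^p$ inside the congruence subgroup above. For a compact open $\tK\sub\tG(\Qp)$, let $S_\tK$ be the Siegel variety of level $\tK^p\tK$ and let $S^*_\tK$ be its minimal compactification. The $S_\tK^*$ are normal and projective, and the transition maps are finite and surjective. We let groups act on the left, so that $h\in\tG(\Qp)$ induces $S^*_\tK\cong S^*_{h\tK h^{-1}}$, and similarly for $G$.

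The towers over $X_{K_0}$ and $S_{\tK_0}$ are Galois with groups $K_0$ and $\tK_0$. Let $\tK\sub\tK_0$ be open and put $K=\tK\cap G(\Qp)$. Since $K_0/K\sub\tK_0/\tK$, the variety $X_K$ is open and closed in the preimage of $X_{K_0}$ in $S_\tK$. In particular it is closed in $S_\tK$. We write $\overline{X}_\tK$ for its Zariski closure in $S^*_\tK$. The transition maps between the $\overline{X}_\tK$ are finite and surjective, and under them the preimage of the boundary $\overline{X}_\tK\setminus X_K$ is the boundary.

\subsection{Flag varieties}

Let $V=\Qp^{2g}$ with its standard symplectic form, and let $\Fl$ be the adic space of Lagrangians in $V\otimes C$, with its Pl\"ucker line bundle $\cO(1)$. To a Lagrangian $L\sub V$ (defined over $\Qp$) we attach three objects:
\begin{itemize}
\item the open subset $\Omega_L\sub\Fl$ of Lagrangians transverse to $L$;
\item the stabilizer $Q_L$ of $L$ in $\Sp_{2g}(\Qp)$;
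\item the stabilizer $U_L$ of $L$ in the algebraic group $U$, so that $U_L(\Qp)\sub Q_L$.
\end{itemize}
Given a Lagrangian complement $L'$, taking graphs identifies $\Omega_L$ with the affine space of symmetric maps $Z\colon L'\to L$. The set $\Omega_L$ is the nonvanishing locus of a section $s_L$ of $\cO(1)$. In an adapted basis, the Pl\"ucker coordinates divided by $s_L$ are the minors of $Z$, up to sign.

We call a subset of $\Fl$ \emph{standard} if it has the form $\{|s_1|,\dots,|s_k|\leq|s_0|\}$, where $s_0,\dots,s_k$ are sections of some $\cO(e)$ without a common zero. Such a set meets any affinoid open on which $\cO(1)$ is trivial in a rational subset, so it is open and quasicompact. Translates of standard subsets by $\tG(\Qp)$ are standard. So is the intersection of two standard subsets, as one sees by taking all products of their defining sections.

Let $T$ be a split maximal torus in the Borel subgroup containing $U$, and call the roots in $U$ positive. The conjugacy class of Hodge cocharacters meets $X_*(T)$ in a Weyl orbit $\Xi$. Each $\nu\in\Xi$ is defined over $\Qp$, and so it splits $V$ into two Lagrangian weight spaces $V_\nu^+$ and $V_\nu^-$, the first having the larger weight. The stabilizer of $V_\nu^+$ in $G$ is the parabolic $P_\nu$ with roots $\{\alpha\mid\langle\alpha,\nu\rangle\geq 0\}$. The points $V_\nu^+$ lie in a single closed $G$-orbit $\Fl_G\sub\Fl$, and the Bruhat decomposition reads
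\[
\Fl_G=\bigsqcup_{\nu\in\Xi}C_\nu ,
\]
where $C_\nu$ is the analytification of the $U$-orbit of $V_\nu^+$. Put $\ell(\nu)=\dim C_\nu$.

\begin{lem}\label{cells}
Let $\nu\in\Xi$ and $L=V_\nu^-$. Then $C_\nu$ is a linear subspace of $\Omega_L$, and $\codim_U U_L=d-\ell(\nu)$.
\end{lem}

\begin{proof}
Decompose $\Lie U=\mathfrak u_-\oplus\mathfrak u_0\oplus\mathfrak u_+$ according to the sign of $\langle\alpha,\nu\rangle$. Then $\mathfrak u_-\sub\Hom(V_\nu^+,V_\nu^-)$ and $\mathfrak u_+\sub\Hom(V_\nu^-,V_\nu^+)$, while $\mathfrak u_0$ preserves both summands. Writing $U$ as a product of root groups gives $U=(1+\mathfrak u_-)(U\cap P_\nu)$. Thus $C_\nu$ consists of the graphs of the elements of $\mathfrak u_-$, and $\ell(\nu)=\dim\mathfrak u_-$. Also $\Lie U_L=\mathfrak u_-\oplus\mathfrak u_0$. Finally, $d$ is the number of pairs of roots $\pm\alpha$ with $\langle\alpha,\nu\rangle\neq 0$. Each pair contains one positive root, so $d=\dim\mathfrak u_-+\dim\mathfrak u_+$.
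\end{proof}

For a nonempty subset $\sigma\sub\Xi$, put $\dim\sigma=\#\sigma-1$.

\begin{prop}\label{cover}
There are standard subsets $W_\nu\sub\Fl$, for $\nu\in\Xi$, which cover $\Fl_G$ and have the following property. Whenever an intersection $W_\sigma=\bigcap_{\nu\in\sigma}W_\nu$ is nonempty, there is a Lagrangian $L_\sigma\sub V$ with
\[
W_\sigma\sub\Omega_{L_\sigma}\qquad\text{and}\qquad \codim_U U_{L_\sigma}\leq d-\dim\sigma .
\]
\end{prop}

\begin{proof}
It suffices to find a cover by standard subsets $W_\nu\sub\Omega_{V_\nu^-}$ such that $W_\nu\cap W_{\nu'}=\emptyset$ whenever $\nu\neq\nu'$ and $\ell(\nu)=\ell(\nu')$. Indeed, if $W_\sigma\neq\emptyset$, then $\ell$ is injective on $\sigma$. So some $\nu\in\sigma$ has $\ell(\nu)\geq\dim\sigma$, and by Lemma \ref{cells} we can take $L_\sigma=V_\nu^-$.

Write $s_\nu=s_{V_\nu^-}$. By Lemma \ref{cells}, finitely many sections $t_{\nu,i}$ of $\cO(1)$ cut out $C_\nu$ in $\Omega_{V_\nu^-}$. Let $s_J$ run over the Pl\"ucker coordinates, and for $a,b\geq 0$ consider the standard subset
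\[
W_\nu(a,b)=\bigl\{\,|p^as_J|\leq|s_\nu|\text{ for all }J,\quad |p^{-b}t_{\nu,i}|\leq|s_\nu|\text{ for all }i\,\bigr\}\sub\Omega_{V_\nu^-}.
\]
These sets decrease with $b$. The intersection $\bigcap_b W_\nu(a,b)$ lies in $C_\nu$, and it contains any given quasicompact subset of $C_\nu$ once $a$ is large.

We choose the $W_\nu$ by induction on $k=\ell(\nu)$. Suppose that those with $\ell(\nu)<k$ have been chosen, and that their union $O$ contains all cells of dimension less than $k$. Let $\ell(\nu)=k$. The complement of $C_\nu$ in its Zariski closure is a union of cells of smaller dimension. So $C_\nu\setminus O$ is closed in $\Fl$, hence quasicompact. Fix $a$ such that $C_\nu\setminus O\sub W_\nu(a,b)$ for all $b$ and all $\nu$ with $\ell(\nu)=k$. For two distinct such elements $\nu,\nu'$ we have
\[
\bigcap_b\bigl(W_\nu(a,b)\cap W_{\nu'}(a,b)\bigr)\sub C_\nu\cap C_{\nu'}=\emptyset .
\]
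By $(*)$, the $W_\nu(a,b)$ with $\ell(\nu)=k$ are pairwise disjoint for large $b$. We take these as the $W_\nu$. Together with $O$, they cover all cells of dimension at most $k$.
\end{proof}

\subsection{The anticanonical tower and the Hodge--Tate period map}

We now state the results that we import. Let $L_0=\Qp^g\oplus 0$, and identify a symmetric matrix $Z$ with the point $\{(Zv,v)\}$ of $\Omega_{L_0}$. Let $D\sub\Omega_{L_0}$ be the closed unit polydisc; it is called $\Fl_{\{g+1,\dots,2g\}}$ in \cite{torsion}.

Let $\Gamma(p^n)\sub\Gamma_1(p^n)\sub\Gamma_0(p^n)$ be the subgroups of $\tG(\Zp)$ whose elements, modulo $p^n$, have similitude factor $1$ and the respective block forms
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&*\\0&1\end{pmatrix},\qquad\begin{pmatrix}*&*\\0&*\end{pmatrix}.
\]
Let $\epsilon\in\Z[1/p]$ with $0\leq\epsilon<1/2$, and let $\Ha$ be the Hasse invariant. The \emph{anticanonical locus} of \cite[Theorem 3.2.15]{torsion} is an open and closed subset of $\{|\Ha|\geq|p|^\epsilon\}\sub\cS^*_{\Gamma_0(p)}$. It is the locus where the level subgroup meets the canonical subgroup trivially. For $\tK\sub\Gamma_0(p)$ we write $\cA_\tK(\epsilon)$ for its preimage in $\cS^*_\tK$.

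\begin{thm}[Scholze]\label{siegel}
There are a perfectoid space $\cS^*_\infty\sim\varprojlim_\tK\cS^*_\tK$ and a $\tG(\Qp)$-equivariant morphism $\pi\colon\cS^*_\infty\to\Fl$. Let $\cA_\infty(\epsilon)\sub\cS_\infty^*$ be the preimage of the anticanonical locus, and let $m\geq 1$.
\begin{enumerate}
\item The set $\pi^{-1}(D(\Qp))$ is the closure of $\cA_\infty(0)$.
\item The tower $(\cA_{\Gamma(p^n)}(\epsilon))_{n\gg 0}$ is perfectoid, with limit $\cA_\infty(\epsilon)$.
\item The tower $(\cA_{\Gamma_1(p^m)\cap\Gamma_0(p^n)}(\epsilon))_{n\gg 0}$ is perfectoid.
\item The map $\cA_{\Gamma(p^m)}(\epsilon)\to\cA_{\Gamma_1(p^m)}(\epsilon)$ is finite \'etale.
\end{enumerate}
\end{thm}

The first sentence is \cite[Theorem 3.3.18]{torsion}. Parts (1)--(4) are Lemma 3.3.20, Theorem 3.2.36, Proposition 3.2.33 and Lemma 3.2.35 of the same paper.\footnote{The towers in \cite{torsion} are defined over $\Qp^{\mathrm{cycl}}$, with the Weil pairing fixed. Translating by the matrices $\diag(u1_g,1_g)$, $u\in\Zp^\times$, identifies each of our towers with the product of the finite sets $(\Z/p^n)^\times$ and the base change to $C$ of the corresponding tower there. This does not affect the assertions.}

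The closure of $\cA_\infty(0)$ consists of the points whose rank one generalization lies in $\cA_\infty(0)$. That generalization has $|\Ha|=1$ exactly when the point itself has $|\Ha|\geq|p|^\epsilon$ for all $\epsilon>0$. So (1) can be rewritten as
\begin{equation}\label{ordinary}
\pi^{-1}(D(\Qp))=\bigcap_{\epsilon>0}\cA_\infty(\epsilon).
\end{equation}

\begin{thm}[{Caraiani--Scholze, \cite[Theorem 2.1.3]{CS}}]\label{target}
The map $\pi$ sends the subset $\varprojlim_K|\cX_K|$ of $|\cS_\infty^*|$ into $\Fl_G$.
\end{thm}

Let $W\sub\Fl$ be a quasicompact open. Then $\pi^{-1}(W)$ is a quasicompact open in $|\cS_\infty^*|=\varprojlim|\cS^*_\tK|$. So for all small enough $\tK$, it is the preimage of a unique quasicompact open $\cS^*_\tK(W)\sub\cS^*_\tK$. We then say that $W$ is \emph{defined at level $\tK$}. If moreover $\tK\sub\tK_0$, we put $\ocX_\tK(W)=\ocX_\tK\cap\cS_\tK^*(W)$. These constructions commute with finite intersections of the sets $W$.

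\begin{lem}\label{boundary}
If quasicompact opens $W_\nu\sub\Fl$ cover $\Fl_G$ and are defined at level $\tK\sub\tK_0$, then the $\ocX_\tK(W_\nu)$ cover $\ocX_\tK$.
\end{lem}

\begin{proof}
The transition maps are surjective with finite fibers, so $\varprojlim|\cX_{K'}|$ and $\varprojlim|\ocX_{\tK'}|$ surject onto each of their terms. At each level the Shimura variety is dense in its compactification. Hence the first limit is dense in the second. As $\Fl_G$ is closed, Theorem \ref{target} shows that $\pi$ maps the second limit into $\Fl_G$, and the lemma follows.
\end{proof}

\subsection{Perfectoid loci}

The next proposition gives no control on the size of the open subgroup of $Q_L$ that it produces. We will not need any.

\begin{prop}\label{loci}
Let $L\sub V$ be a Lagrangian, and let $W\sub\Omega_L$ be a standard subset defined at level $\tK$. Then there is a decreasing sequence of open subgroups $\tK_n\sub\tK$ such that $\bigcap_n\tK_n$ is an open subgroup of $Q_L$ and the tower $(\cS^*_{\tK_n}(W))_n$ is perfectoid.
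\end{prop}

\begin{proof}
The assertion is unchanged if we replace $(L,W,\tK)$ by $(hL,hW,h\tK h^{-1})$ with $h\in\tG(\Qp)$, so we may assume that $L=L_0$. By \eqref{ordinary} and $(*)$, we can fix $\epsilon>0$ with $\pi(\cA_\infty(\epsilon))\sub D$. We omit $\epsilon$ from the notation.

The element $\gamma=\diag(p1_g,1_g)$ fixes $L_0$ and acts on $\Omega_{L_0}$ by $Z\mapsto pZ$. We have $\bigcap_k\pi^{-1}(\gamma^kD)=\pi^{-1}(0)\sub\cA_\infty$ by \eqref{ordinary}, so $(*)$ gives $k\geq 0$ with $\pi^{-1}(\gamma^kD)\sub\cA_\infty$. As $W$ is quasicompact, we may translate by a power of $\gamma$ and assume that $W\sub\gamma^kD$. Now $W$ is a rational subset of $D$, and $\pi^{-1}(W)$ is its preimage under the map of affinoids $\cA_\infty\to D$. Thus $\pi^{-1}(W)$ is rational in $\cA_\infty$. By Theorem \ref{siegel}(2), we can fix $m$ such that $\Gamma(p^m)\sub\tK$ and $\cS^*_{\Gamma(p^m)}(W)$ is a rational subset of the affinoid $\cA_{\Gamma(p^m)}$.

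For large $n$, put $\tK_n=\Gamma(p^m)\cap\Gamma_0(p^n)$ and $\tK'_n=\Gamma_1(p^m)\cap\Gamma_0(p^n)$. Then $\bigcap_n\tK_n=\Gamma(p^m)\cap Q_{L_0}$. Consider the finite map
\[
\cA_{\tK_n}\longrightarrow\cA_{\tK'_n}\times_{\cA_{\Gamma_1(p^m)}}\cA_{\Gamma(p^m)} .
\]
It is an isomorphism away from the boundary, since $\tK_n'\,\Gamma(p^m)=\Gamma_1(p^m)$. Both sides are normal with nowhere dense boundary; for the target this follows from Theorem \ref{siegel}(4). Hence the map is an isomorphism. So $(\cS^*_{\tK_n}(W))_n$ is obtained from the tower in Theorem \ref{siegel}(3) by pulling back first to a finite \'etale cover and then to a rational subset. It is perfectoid by Lemma \ref{towers}(1).
\end{proof}

\section{The vanishing theorem}\label{sec: vanishing}

\subsection{First reductions}

We deduce Theorem \ref{main} from the following bound for the powers $X_K^m=X_K\times\dots\times X_K$.

\begin{thm}\label{key}
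Let $H\sub U(\Qp)$ be a compact subgroup and let $m\geq 1$. Then
\[
\varinjlim_{K\supseteq H}H^i_c(X_K^m(\CC),\Fp)=0\qquad\text{for }i>md+2 .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Filtered colimits are exact, so by induction on $r$ we may assume that $r=1$. Let $i>d$ and put $E=\varinjlim_{K\supseteq H}H^i_c(X_K(\CC),\Fp)$. By the K\"unneth formula, $E^{\otimes 3}$ is a direct summand of $\varinjlim_{K\supseteq H}H^{3i}_c(X_K^3(\CC),\Fp)$. This group vanishes by Theorem \ref{key}, because $3i>3d+2$. Hence $E=0$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

We first make some choices that do not depend on $H$. Take the sets $W_\nu$ and the Lagrangians $L_\sigma$ of Proposition \ref{cover}. From now on, $\sigma$ runs over the finitely many nonempty subsets of $\Xi$ with $W_\sigma\neq\emptyset$. Fix an open pro-$p$ subgroup $\tK\sub\tK_0$ such that all the $W_\nu$ are defined at level $\tK$, and put $K=\tK\cap G(\Qp)$. For each $\sigma$, Proposition \ref{loci} gives a decreasing sequence of open subgroups $\tK_{\sigma,n}\sub\tK$ such that $(\cS^*_{\tK_{\sigma,n}}(W_\sigma))_n$ is perfectoid and $Q_\sigma=\bigcap_n\tK_{\sigma,n}$ is open in $Q_{L_\sigma}$.

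\medskip

Next we move $H$. Choose $\lambda\in X_*(T)$ with $\langle\alpha,\lambda\rangle>0$ for all positive roots $\alpha$, and put $t=\lambda(p)$. Conjugation by $t$ multiplies each root coordinate on $U$ by a positive power of $p$. So $t^kHt^{-k}$ lies in any given neighborhood of $1$ in $U(\Qp)$ once $k$ is large. The action of $t^k$ on the tower of Shimura varieties identifies the colimits in Theorem \ref{key} for $H$ and for $t^kHt^{-k}$. We may therefore assume that
\begin{equation}\label{small}
H\sub K\qquad\text{and}\qquad H\cap U_{L_\sigma}(\Qp)\sub Q_\sigma\quad\text{for all }\sigma .
\end{equation}

Let $\Gamma=K\times\dots\times K$ and $\Delta=H\times\dots\times H$, with $m$ factors each. The tower over $X_K^m$ has Galois group $\Gamma$. So each discrete $\Fp[\Gamma]$-module $M$ defines an \'etale sheaf $\underline{M}$ on $\cX^m_K$, and $M\mapsto\underline{M}$ is exact and commutes with filtered colimits. For an open subgroup $\Gamma'$, the sheaf $\underline{I_{\Gamma'}}$ is the direct image of $\Fp$ from the corresponding finite cover. Write $j\colon\cX_K^m\to\ocX^m_\tK$ for the inclusion, and use the same letter for its pullbacks. Put $\cF=j_!\underline{I_\Delta}$. The comparisons between singular, algebraic and analytic \'etale cohomology give
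\begin{equation}\label{comparison}
\varinjlim_{K'\supseteq H}H^i_c(X_{K'}^m(\CC),\Fp)=H^i(\ocX_\tK^m,\cF).
\end{equation}

\begin{prop}\label{local}
Let $\cY=\ocX_\tK(W_{\sigma_1})\times\dots\times\ocX_\tK(W_{\sigma_m})$ and $a=\sum_k\dim\sigma_k$. Then $H^b(\cY,\cF)=0$ for $b>md-a+2$.
\end{prop}

\begin{proof}
We apply Lemma \ref{level} to the $\delta$-functor $\sH^b(M)=H^b(\cY,j_!\underline{M})$. The claim is that $c(\Delta)\leq md-a+2$.

Put $\cY_n=\prod_k\ocX_{\tK_{\sigma_k,n}}(W_{\sigma_k})$. These spaces form a Zariski closed subtower of a product of perfectoid towers, hence a perfectoid tower by Lemma \ref{towers}(1). The map $\cY_n\to\cY$ is finite, and over $\cY\cap\cX_K^m$ it is the cover attached to $\Gamma_n=\prod_k(\tK_{\sigma_k,n}\cap K)$. So the direct image of $j_!\Fp$ under this map is $j_!\underline{I_{\Gamma_n}}$. With $Q=\bigcap_n\Gamma_n=\prod_k(Q_{\sigma_k}\cap K)$, we get
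\[
\sH^b(I_Q)=\varinjlim_n\sH^b(I_{\Gamma_n})=\varinjlim_n H^b(\cY_n,j_!\Fp).
\]
Lemma \ref{towers}(2), applied to the preimages $\cZ_n\sub\cY_n$ of $\ocX_\tK^m\setminus\cX_K^m$, shows that $c(Q)\leq 2$.

Now let $N'=\prod_kU_{L_{\sigma_k}}$ and $\Delta'=\Delta\cap N'(\Qp)$. By Proposition \ref{cover}, the codimension of $N'$ in $U^m$ is at most $md-a$. By \eqref{small} we have $\Delta'\sub Q$. The two parts of Lemma \ref{level} give
\[
c(\Delta)\leq c(\Delta')+md-a\leq c(Q)+md-a\leq md-a+2.\qedhere
\]
\end{proof}

By Lemma \ref{boundary}, the opens $\ocX_\tK(W_\nu)$ cover $\ocX_\tK$. Taking the alternating \v{C}ech complex of this cover in each of the $m$ factors, and passing to the total complex, we obtain a spectral sequence
\[
E_1^{ab}=\bigoplus_{\dim\sigma_1+\dots+\dim\sigma_m=a}H^b\Bigl(\prod_k\ocX_\tK(W_{\sigma_k}),\cF\Bigr)\Longrightarrow H^{a+b}(\ocX_\tK^m,\cF).
\]
Proposition \ref{local} says that $E_1^{ab}=0$ for $a+b>md+2$. In view of \eqref{comparison}, this proves Theorem \ref{key}, and with it Theorem \ref{main}. \qed

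\begin{rem}
We close by comparing the steps above with those of \cite{CGJ}. The conjugation that gives \eqref{small} removes the need for the results on v-sheaves in \cite[\S 2]{CGJ} and for the analysis of fibers and stabilizers in \cite[\S 4.2]{CGJ}. Proposition \ref{cover} takes the place of the quotient of the flag variety by $H$, its dimension theory, and Scheiderer's bound on the cohomological dimension of spectral spaces. Lemma \ref{towers}(2) and the K\"unneth formula take the place of the primitive comparison theorem and of the fact that the boundary is strongly Zariski closed. In both proofs, the splitting of $G_{\Qp}$ is what gives each Schubert cell a chart $\Omega_L$ with $L$ defined over $\Qp$ and $U_L$ of the right codimension.
\end{rem}

\end{document}
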